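\documentclass[reqno,a4paper,12pt]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A real-variable proof of universal completeness]{A real-variable proof of the universal completeness of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertolini, Florit-Simon, Liehr and Taylor recently found uniformly discrete sets $\Lambda\subset\R$ of density one whose exponentials are complete in $L^p(S)$ for all $1\le p<\infty$ and all measurable $S\subset\R$ with $|S|<1$. We give a short proof of their theorem, including its $L^1$ uniqueness statement, that uses no complex analysis. The meromorphic function, the growth estimate and Jensen's formula in the original argument are replaced by a finite product whose factors are bounded by one. The same proof covers their universal sets of integer frequencies and works in every dimension.
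\end{abstract}

\maketitle

\section{Introduction and results}

An integrable function on $[0,1]$ is determined by the values of its Fourier transform at the integers. This fails if $[0,1]$ is replaced by an arbitrary set of measure at most one, since the transform of $g(t)-g(t-1)$ vanishes on $\Z$ however small the support of $g$ is. One may therefore ask for a different set of frequencies, no denser than $\Z$, that works for all sets of measure less than one at once.

We write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(t)e(-\xi t)\,dt$, and we regard functions on $S$ as vanishing outside $S$. The exponential system of $\Lambda\subset\R$ is
\[
E(\Lambda)=\{t\mapsto e(\lambda t):\lambda\in\Lambda\}.
\]
The set $\Lambda$ is \emph{uniformly discrete} if the distances between its points are bounded away from zero. It has \emph{uniform density} $D(\Lambda)$ if $\#(\Lambda\cap[x,x+r])/r\to D(\Lambda)$ as $r\to\infty$, uniformly in $x$.

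\subsection{Universal completeness on finite measure sets}

Olevskii and Ulanovskii \cite{OU08} showed that suitable small perturbations of $\Z$ give systems that are complete in $L^2(S)$ for every bounded $S$ with $|S|<1$. Matei and Meyer \cite{MM08,MM10} proved that a simple quasicrystal is a set of stable sampling for every compact spectrum of measure less than its density. For unbounded $S$, complete systems with frequencies depending on $S$ were constructed in \cite{OU11}. Whether one set can serve for all $S$, and whether uniqueness can hold in $L^1(S)$, was asked in \cite[Section 7.2]{OU17}.

Both questions were settled by Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT}. The purpose of this note is to give a simpler proof of their result, which we state as follows. Here $\{t\}$ is the fractional part of $t$.

\begin{theorem}\label{thm:main}
Let $\alpha\in\R\setminus\Q$ and $\beta\in\R\setminus\{0\}$ satisfy $\alpha+1/\beta\notin\Q$, and let
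\[
\Lambda=\{\lambda_n:n\in\Z\},\qquad \lambda_n=n+\beta\{n\alpha\}.
\]
Then $\Lambda$ is uniformly discrete and $D(\Lambda)=1$. If $S\subset\R$ is measurable, $|S|<1$, and $f\in L^1(S)$ satisfies
\[
\widehat f(\lambda)=0,\qquad\lambda\in\Lambda,
\]
then $f=0$ almost everywhere. Consequently, $E(\Lambda)$ is complete in $L^p(S)$ for every such $S$ and every $1\le p<\infty$.
\end{theorem}

Every nonzero rational $\beta$ is admissible, so this contains \cite[Theorem 1.1]{BFLT}, where $\beta\in\Q$ and $0<|\beta|<\frac12$. The arithmetic condition on $\alpha+1/\beta$ is the one used in \cite[Section 6]{BFLT}, and it cannot be dropped. Indeed,
\begin{equation}\label{eq:lambda}
\lambda_n=\beta\bigl(n\gamma-\lfloor n\alpha\rfloor\bigr),\qquad \gamma=\alpha+1/\beta.
\end{equation}
If $\gamma$ is rational with denominator $b$, then $\Lambda\subset(\beta/b)\Z$, and the transform of $g(t)-g(t-b/\beta)$ vanishes on $\Lambda$ for every $g\in L^1(\R)$.

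\subsection{The method and earlier work}

To almost every $x$ we attach a finite discrete measure $\nu_x$, one of whose masses is a nonzero multiple of $f(x)$. Its atoms have density at most $|S|$, while its Fourier transform vanishes on an interval of length greater than $|S|$. We show that such a measure is zero by integrating the functions
\[
\frac{\sin\pi s}{\pi s}\prod_{0<|k|\le N}\frac{1-s/p_k}{1-s/k}
\]
against it, where the $p_k$ are the suitably normalized atoms. These functions vanish at the first $N$ atoms on each side of the origin. At the remaining atoms, all but a fixed number of the factors lie between $0$ and $1$, simply because the $p_k$ are sparser than the integers.

The passage from $f$ to $\nu_x$ is a form of the duality of Matei and Meyer \cite{MM08,MM10}. Up to sign, the atoms of $\nu_x$ are the poles of the meromorphic function in \cite[Section 2]{BFLT}, and the idea of counting them with the ergodic theorem comes from that paper. Smoothing by a triangle function is used in \cite[Section 4]{BFLT} for integer frequencies. What we dispense with is the regularized series, its meromorphic continuation, the study of its poles and residues, the growth estimate on circles, and Jensen's formula.

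The statement about measures with a spectral gap (Lemma~\ref{lem:gap}) is not new. It is a special case of a theorem of Lev and Reti \cite[Theorem 3.1]{LR21}, who follow Kahane and Mandelbrojt \cite{KM58} in applying Jensen's formula to a Cauchy transform. We prove it directly. The scheme of isolating one atom by band-limited test functions appears in Lev and Olevskii \cite[Section 4]{LO15}, who trace it to \cite{OU08}. Their test functions are designed for uniformly discrete supports and do not give the sharp density constant, whereas we need the sharp constant and cannot assume separation. Moving the zeros of a band-limited function by rational factors is a classical device; see \cite{Lev40,Red77}. The point of this note is that, for the product above, a factor-by-factor comparison is all that is required.

The only outside results we use are Birkhoff's ergodic theorem and basic facts on integration, duality and Fourier series.

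\subsection{Integer frequencies and higher dimensions}

The same argument gives the following statement.

\begin{theorem}\label{thm:general}
Let $\alpha,\beta\in\R^d$, with $1,\alpha_1,\dots,\alpha_d$ linearly independent over $\Q$. Let $I\subseteq[0,1)$ be an interval, and put
\[
\Lambda=\bigl\{n+\{n\cdot\alpha\}\beta:\ n\in\Z^d,\ \{n\cdot\alpha\}\in I\bigr\}.
\]
Let $S\subset\R^d$ be measurable with $|S|<|I|$, and assume that either
\begin{enumerate}[(a)]
\item $1+\alpha\cdot\beta,\beta_1,\dots,\beta_d$ are linearly independent over $\Q$, or
\item $\beta=0$ and $S\subseteq[0,1]^d$.
\end{enumerate}
Then every $f\in L^1(S)$ whose Fourier transform vanishes on $\Lambda$ is zero almost everywhere, and $E(\Lambda)$ is complete in $L^p(S)$ for $1\le p<\infty$.
\end{theorem}

Case (b) with $I=[1-v,1)$ gives the uniqueness and completeness assertions of \cite[Theorem 1.3 and Section 6, item (3)]{BFLT}. Case (a) with $I=[0,1)$ gives those of \cite[Section 6, item (1)]{BFLT}, after a translation of $\Lambda$.

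\subsection*{Usage of large language models}
This note was written by a large language model. Unlike the proofs in \cite{BFLT}, the ones given here have not been formalized.

\section{Universal completeness on finite measure sets}\label{sec:main}

\subsection{Two auxiliary lemmas}

The first lemma is Birkhoff's theorem for an ergodic rotation \cite[Chapter 1]{Wal82}. This section needs only $d=1$.

\begin{lemma}\label{lem:birkhoff}
Let $1,\alpha_1,\dots,\alpha_d$ be linearly independent over $\Q$, and let $\varphi$ be $\Z^d$-periodic and integrable on $[0,1]^d$. Then, for almost every $x\in\R^d$,
\[
\frac1N\sum_{k=0}^{N-1}\varphi(x+k\alpha)\longrightarrow\int_{[0,1]^d}\varphi .
\]
\end{lemma}

For the second lemma, let $\widehat\nu(y)=\int e(-ys)\,d\nu(s)$ for a finite measure $\nu$, and for $P\subset\R$ let
\[
D^*(P)=\limsup_{R\to\infty}\frac{\max\{\#(P\cap[0,R]),\ \#(P\cap[-R,0])\}}{R}.
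\]

\begin{lemma}\label{lem:gap}
Let $\nu$ be a finite complex measure concentrated on a set $P\subset\R$. If $\widehat\nu$ vanishes on an interval of length $L>D^*(P)$, then $\nu=0$.
\end{lemma}

\begin{proof}
The set $P$ is locally finite, so it suffices to show that each of its points has mass zero. After translating, dilating and modulating $\nu$, we may assume that the point is $0$, that $D^*(P)<1$, and that $\widehat\nu=0$ on $[-\frac12,\frac12]$. Adding the points $\pm m^2$, $m\in\Z$, to $P$ does not change $D^*(P)$, so we may list $P$ as
\[
\dots<p_{-2}<p_{-1}<p_0=0<p_1<p_2<\cdots.
\]
Since $D^*(P)<1$, there is $K\ge1$ such that $|p_k|\ge|k|$ whenever $|k|>K$.

For $N\ge K$, let
\[
Q_N(s)=\frac{\sin\pi s}{\pi s}\prod_{0<|k|\le N}\frac{1-s/p_k}{1-s/k}.
\]
The zeros of the sine cancel those of the denominator, so $Q_N$ is continuous, $Q_N(0)=1$, and $Q_N(p_k)=0$ for $0<|k|\le N$. By partial fractions, $Q_N$ is a linear combination of the functions
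\[
\frac{\sin\pi(s-k)}{\pi(s-k)}=\int_{-1/2}^{1/2}e(ky)\,e(-ys)\,dy,\qquad|k|\le N.
\]
Hence $Q_N$ is bounded, and $\int Q_N\,d\nu=0$ by Fubini's theorem. That is,
\begin{equation}\label{eq:tail}
\nu(\{0\})=-\sum_{|j|>N}Q_N(p_j)\,\nu(\{p_j\}).
\end{equation}

Now let $s=p_j$ and $K<|k|\le N<|j|$. If $j$ and $k$ have the same sign, then $1<s/p_k\le s/k$. If they have opposite signs, then $s/k\le s/p_k<0$. In both cases $s/p_k$ lies between $1$ and $s/k$, and so
\[
0<\frac{1-s/p_k}{1-s/k}\le1 .
\]
Thus $|Q_N(p_j)|\le|Q_K(p_j)|$ for $|j|>N$, and \eqref{eq:tail} gives
\[
|\nu(\{0\})|\le\|Q_K\|_\infty\sum_{|j|>N}|\nu(\{p_j\})|\longrightarrow0,\qquad N\to\infty.\qedhere
\]
\end{proof}

\subsection{A family of discrete measures}\label{sec:measures}

Let $\alpha,\beta,S,f$ be as in Theorem~\ref{thm:main}, and fix a finite-valued representative of $f$ that vanishes outside $S$. Choose $\eps>0$ with $|S|<1-2\eps$, and set
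\[
q(u)=\frac1\eps\max\Bigl\{1-\frac{|u|}{\eps},\,0\Bigr\},\qquad
w(s)=\widehat q(s)=\Bigl(\frac{\sin\pi\eps s}{\pi\eps s}\Bigr)^2 .
\]
The decay of $w$ shows that $C:=\sup_{a\in\R}\sum_{\ell\in\Z}w(\ell+a)$ is finite.

For $x\in\R$ and $j,\ell\in\Z$, define
\[
t_{j,\ell}(x)=x+j+\ell\alpha,\qquad p_{j,\ell}(x)=\ell+\beta\,t_{j,\ell}(x).
\]
We omit the argument $x$ when it is clear. Let
\[
\nu_x=\sum_{j,\ell}f(t_{j,\ell})\,w(p_{j,\ell})\,\delta_{p_{j,\ell}},\qquad
P_x=\{p_{j,\ell}:t_{j,\ell}\in S\}.
\]
Both are $1$-periodic in $x$, and $\nu_x$ is concentrated on $P_x$.

\begin{lemma}\label{lem:measures}
For almost every $x\in\R$, the following hold.
\begin{enumerate}[(i)]
\item The series defining $\nu_x$ converges absolutely in total variation.
\item $\widehat{\nu_x}$ vanishes on $[\eps,1-\eps]$.
\item $D^*(P_x)\le|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\ell$, the intervals $t_{j,\ell}([0,1))$, $j\in\Z$, partition $\R$. Therefore
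\begin{equation}\label{eq:unfold}
\int_0^1\sum_{j,\ell}h_\ell(t_{j,\ell}(x))\,dx=\int_\R\sum_\ell h_\ell(t)\,dt
\end{equation}
for measurable functions $h_\ell$ that are nonnegative or satisfy $\sum_\ell\|h_\ell\|_1<\infty$. Each of the three claims comes from this identity.

\smallskip\noindent\textbf{(i) Finiteness.}
By \eqref{eq:unfold},
\begin{equation}\label{eq:mass}
\int_0^1\sum_{j,\ell}|f(t_{j,\ell})|\,w(p_{j,\ell})\,dx
=\int_\R|f(t)|\sum_\ell w(\ell+\beta t)\,dt\le C\|f\|_1,
\end{equation}
so the sum on the left is finite almost everywhere.

\smallskip\noindent\textbf{(ii) The spectral gap.}
Fix $y\in[\eps,1-\eps]$ and let $q_y(u)=q(u-y)$, so that $\widehat{q_y}(s)=w(s)e(-ys)$. The continuous function $q_y$ vanishes outside $(0,1)$. For $a\in\R$, the Fourier coefficients of $q_y(u)e(-au)$ on $[0,1]$ are thus the numbers $\widehat{q_y}(\ell+a)$, which are absolutely summable. Hence
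\begin{equation}\label{eq:series}
\sum_\ell\widehat{q_y}(\ell+a)\,e(\ell u)=q_y(u)\,e(-au),\qquad 0\le u\le1.
\end{equation}

By \eqref{eq:mass}, the periodic function
\[
x\longmapsto\widehat{\nu_x}(y)=\sum_{j,\ell}f(t_{j,\ell})\,\widehat{q_y}(\ell+\beta t_{j,\ell})
\]
is integrable on $[0,1]$. To find its Fourier coefficients, note that $e(-nx)=e(-nt_{j,\ell})\,e(\ell\{n\alpha\})$ for $n\in\Z$. Applying \eqref{eq:unfold}, and then \eqref{eq:series} with $a=\beta t$ and $u=\{n\alpha\}$, we obtain
\begin{equation}\label{eq:coefficients}
\begin{aligned}
\int_0^1\widehat{\nu_x}(y)\,e(-nx)\,dx
&=\int_\R f(t)\,e(-nt)\sum_\ell\widehat{q_y}(\ell+\beta t)\,e(\ell\{n\alpha\})\,dt\\
&=q_y(\{n\alpha\})\,\widehat f(\lambda_n)=0.
\end{aligned}
\end{equation}
So $\widehat{\nu_x}(y)=0$ for almost every $x$. Outside a single null set of $x$, this holds for all rational $y\in[\eps,1-\eps]$, and (ii) follows because $\widehat{\nu_x}$ is continuous.

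\smallskip\noindent\textbf{(iii) The density of the atoms.}
Let $\varphi(x)$ be the number of pairs $(j,\ell)$ with $t_{j,\ell}(x)\in S$ and $p_{j,\ell}(x)\in[0,1)$. This function is $1$-periodic, and by \eqref{eq:unfold},
\[
\int_0^1\varphi(x)\,dx=\int_S\sum_\ell\1_{[0,1)}(\ell+\beta t)\,dt=|S|.
\]
For $k\in\Z$ we have $t_{j,\ell}(x+k\alpha)=t_{j,\ell+k}(x)$ and $p_{j,\ell}(x+k\alpha)=p_{j,\ell+k}(x)-k$. It follows that
\[
\#\bigl(P_x\cap[k,k+1)\bigr)\le\varphi(x+k\alpha).
\]
Summing over $0\le k<N$ and over $-N<k\le0$, and applying Lemma~\ref{lem:birkhoff} to $\alpha$ and to $-\alpha$, we get (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|S|<1-2\eps$, Lemmas~\ref{lem:gap} and~\ref{lem:measures} show that $\nu_x=0$ for almost every $x$. With $\gamma=\alpha+1/\beta$ we have
\[
p_{j,\ell}(x)=\beta x+\beta(j+\ell\gamma).
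\]
As $\gamma$ is irrational, this equals $\beta x$ only for $j=\ell=0$. Therefore
\[
0=\nu_x(\{\beta x\})=f(x)\,w(\beta x)
\]
for almost every $x$. The function $w$ has only countably many zeros, so $f=0$ almost everywhere.

For completeness, recall that a continuous linear functional on $L^p(S)$, $1\le p<\infty$, has the form $h\mapsto\int_Sh\overline f$ with $f\in L^{p'}(S)\subseteq L^1(S)$. If it annihilates $E(\Lambda)$, then $\widehat f=0$ on $\Lambda$, and so $f=0$. By the Hahn--Banach theorem, $E(\Lambda)$ is complete.

Finally, $|\lambda_n-n|\le|\beta|$ and \eqref{eq:lambda} give
\[
|\lambda_{n+m}-\lambda_n|\ge\max\bigl\{|m|-2|\beta|,\ |\beta|\operatorname{dist}(m\gamma,\Z)\bigr\}.
\]
The right-hand side is positive for each integer $m\ne0$ and tends to infinity with $|m|$. Hence the $\lambda_n$ are distinct and $\Lambda$ is uniformly discrete. The bound $|\lambda_n-n|\le|\beta|$ then gives $D(\Lambda)=1$.
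\end{proof}

\section{Integer frequencies and higher dimensions}

The measures $\nu_x$ live on the real line whatever the dimension of $S$, so Lemma~\ref{lem:gap} applies without change.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $u_0<u_1$ be the endpoints of $I$, and choose $\eps>0$ with $|S|<u_1-u_0-2\eps$. Define $q$, $w$, $\nu_x$ and $P_x$ as in Section~\ref{sec:measures}, now for $x\in\R^d$ and with
\[
t_{j,\ell}=x+j+\ell\alpha,\qquad p_{j,\ell}=\ell+\beta\cdot t_{j,\ell},\qquad j\in\Z^d,\ \ell\in\Z.
\]
Identity \eqref{eq:unfold} holds with $[0,1]^d$ and $\R^d$ as the domains of integration. The proofs of parts (i) and (iii) of Lemma~\ref{lem:measures} then apply word for word, with $\beta\cdot t$ in place of $\beta t$.

For $y\in J=[u_0+\eps,u_1-\eps]$ and $n\in\Z^d$, the computation \eqref{eq:coefficients} reads
\[
\int_{[0,1]^d}\widehat{\nu_x}(y)\,e(-n\cdot x)\,dx
=q_y(\{n\cdot\alpha\})\,\widehat f\bigl(n+\{n\cdot\alpha\}\beta\bigr).
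\]
The second factor on the right vanishes if $\{n\cdot\alpha\}\in I$, and the first vanishes otherwise. As before, $\widehat{\nu_x}=0$ on $J$ for almost every $x$. Since $|J|>|S|$, Lemma~\ref{lem:gap} gives $\nu_x=0$ for almost every $x$.

In case (a), the difference $p_{j,\ell}-\beta\cdot x=\ell(1+\alpha\cdot\beta)+j\cdot\beta$ vanishes only for $(j,\ell)=(0,0)$. Thus $f(x)\,w(\beta\cdot x)=\nu_x(\{\beta\cdot x\})=0$ almost everywhere. Since $\beta\ne0$, the factor $w(\beta\cdot x)$ vanishes only on countably many hyperplanes.

In case (b), we have $p_{j,\ell}=\ell$ and $w(0)=1$. Thus, for almost every $x\in(0,1)^d$,
\[
f(x)=\sum_{j\in\Z^d}f(x+j)=\nu_x(\{0\})=0.
\]
In either case $f=0$ almost everywhere, and completeness follows by duality as in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
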